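\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Diagonal dominance for parabolic equations]{Diagonal dominance in phase space for semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicola's theorems on degenerate parabolic equations: the linear propagator has Weyl symbol in $S^0_{0,0}$, and the semilinear problem is locally wellposed in modulation spaces. In terms of wave packets the equation is a diagonally dominant system of ordinary differential equations, which we solve by a geometric series. The proof uses no G\aa rding inequality, symbolic calculus or energy estimate.
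\end{abstract}

\maketitle

\section{Introduction}
Feichtinger's modulation spaces \cite{fei,book} are a convenient setting for nonlinear evolution equations with rough data \cite{bo,wang,wzg}. The spaces $M^{p,1}_s$, $s\geq0$, are algebras under multiplication, so local wellposedness is mainly a question about the linear flow. Nicola \cite{nicola} answered this question for a large class of parabolic equations with variable coefficients and no ellipticity. The purpose of this note is to prove his result by elementary means.

Let $S^{(k)}_{0,0}$ be the space of smooth functions on $\rdd$ whose derivatives of order $\geq k$ are bounded, with the sup norms of those derivatives as seminorms, and let $S^0_{0,0}=S^{(0)}_{0,0}$. Fix $T>0$ and consider, in the Weyl quantization,
\[
L=\partial_t+q^\w(t),\qquad q(t,z)=a(t,z)+ib(t,z),\qquad t\in[0,T],\ z\in\rdd,
\]
where $a$ and $b$ are real and
\begin{itemize}
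\item[\bf (i)] the family $a(t,\cdot)$, $t\in[0,T]$, is bounded in $S^{(2)}_{0,0}$;
\item[\bf (ii)] $a\geq -C_0$ for a constant $C_0>0$;
\item[\bf (iii)] the family $b(t,\cdot)$, $t\in[0,T]$, is bounded in $S^{(1)}_{0,0}$;
\item[\bf (iv)] $q(t,\cdot)$ is continuous in $t$, pointwise or, equivalently, in $\cS'(\rdd)$.
\end{itemize}
The nonlinearity is
\begin{equation}\label{nonlin}
\cN(t,u)=h(t,\cdot)\sum_{j+k\geq1}c_{jk}u^j\overline{u}^k,\qquad h\in C([0,T];M^{\infty,1}_s),
\end{equation}
where $s\geq0$ and the series converges absolutely for all $u\in\mathbb{C}$. For $1\leq p\leq\infty$, let $\cM$ be the closure of $\cS(\rd)$ in $M^{p,1}_s$. Thus $\cM=M^{p,1}_s$ when $p<\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{nicola}}]\label{thmA}
Assume {\bf (i)--(iv)} and \eqref{nonlin}. For every $R>0$ there is $T_0\in(0,T]$ such that the problem
\begin{equation}\label{cauchy}
Lu=\cN(t,u),\qquad u(0)=u_0,
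\end{equation}
has exactly one solution $u\in C([0,T_0];\cM)$ for each $u_0\in\cM$ with $\|u_0\|_{\cM}\leq R$. On this ball the map $u_0\mapsto u$ is Lipschitz.
\end{theorem}

The dependence of $T_0$ on $R$ is not displayed in \cite{nicola}, but it is necessary; see Remark \ref{blowup}. The substance of Theorem \ref{thmA} lies in the following linear result, which we state for an arbitrary initial time.

\begin{theorem}[{\cite[Theorem 1.2]{nicola}}]\label{thmB}
Assume {\bf (i)--(iv)}. For $\sigma\in[0,T)$ and $f\in\cS(\rd)$, the problem $Lu=0$, $u(\sigma)=f$, has exactly one solution $u\in C^1([\sigma,T];\cS(\rd))$. The Weyl symbols of the operators $S(t,\sigma):f\mapsto u(t)$ form a bounded subset of $S^0_{0,0}$. They depend continuously on $(t,\sigma)$, $0\leq\sigma\leq t\leq T$, both pointwise and in $\cS'(\rdd)$.
\end{theorem}

The proof in \cite{nicola} combines the sharp G\aa rding inequality with the Weyl calculus to obtain energy estimates in weighted Sobolev spaces, uniformly under phase space shifts. A duality argument then produces the solution, and the characterization of $S^0_{0,0}$ by Gabor matrices \cite{gro,tataru} identifies the propagator. We know of no other proof in this generality. Later work treats particular generators, such as Schr\"odinger operators \cite{ajn}, powers of the Hermite operator \cite{cordero}, and quadratic operators or Fourier multipliers \cite{cgr,trapasso}.

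Our proof rests on one observation. On wave packets, $q^\w$ acts as multiplication by $q(t,z)$, plus an almost diagonal error of size $1+|\nabla q(t,z)|$. This error is unbounded. However, by Taylor's formula it is at most an arbitrarily small multiple of $a(t,z)+\lambda$ if $\lambda$ is large, so the damping at the same point $z$ absorbs it. The resulting estimate, Lemma \ref{key}, gives existence, uniqueness, the symbol bounds and the continuity in both time variables. Beyond the definition and basic mapping properties of Weyl operators, Theorem \ref{thmB} then needs only two textbook identities, \eqref{inv} and \eqref{wig} below.

The method has the following antecedents. Lifting an evolution equation to phase space, freezing the symbol and iterating in weighted sup norms is the approach of Tataru \cite{tataru} and of Marzuola, Metcalfe and Tataru \cite{mmt}; see also \cite{kki}. The closest argument to ours is in \cite{mmt}. There the gradient of the dissipative part must be integrable along the bicharacteristics with a uniform bound, which excludes $a=|\xi|^2$. Controlling the derivatives of a symbol by its real part is classical in the symbolic construction of degenerate parabolic fundamental solutions, for classes of type $\rho>\delta$ \cite{iwasaki}. Lemma \ref{grad} is a form of Glaeser's inequality \cite{glaeser}, and the computations with Wigner distributions are those underlying \cite{gro,tataru}. What we add is the absorption step, which makes the phase space iteration converge under {\bf (i)--(iv)}. The passage to the nonlinear equation is the usual contraction argument, as in \cite{bo,nicola,wzg}.

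Section 2 fixes the notation and Section 3 contains two consequences of Taylor's formula. We prove Theorem \ref{thmB} in Section 4 and Theorem \ref{thmA} in Section 5.

\section{Notation}
The pairing $\la\cdot,\cdot\ra$ is antilinear in its second entry, and $\la z\ra=(1+|z|^2)^{1/2}$. Since $\la z-w\ra\leq 2\la z-\zeta\ra\la\zeta-w\ra$, we have
\begin{equation}\label{conv}
\int_{\rdd}\la z-\zeta\ra^{-N-2d-1}\la\zeta-w\ra^{-N}\,d\zeta\leq C_N\la z-w\ra^{-N},\qquad N\geq0.
\end{equation}

Let $g(y)=2^{-d/2}\pi^{-3d/4}e^{-|y|^2/2}$, and let $g_z(y)=e^{i\xi y}g(y-x)$ for $z=(x,\xi)$. The short-time Fourier transform, its adjoint and the inversion formula on $\cS'(\rd)$ are \cite[Section 11.2]{book}
\begin{equation}\label{inv}
Vf(z)=\la f,g_z\ra,\qquad V^*U=\int U(z)g_z\,dz,\qquad V^*Vf=f.
\end{equation}
A function $U$ of $z$, and possibly of time variables, will be called \emph{rapidly decreasing} if it is jointly continuous and $O(\la z\ra^{-N})$ for every $N$, uniformly in time. An example is $Vf$ with $f\in\cS(\rd)$. The Schwartz seminorms of $g_z$ grow polynomially in $z$. Hence, by dominated convergence, for such $U$ the function $V^*U$ is continuous in time with values in $\cS(\rd)$.

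The Weyl operator with symbol $c$ is defined by $\la c^\w f,\varphi\ra=\int c\,W(f,\varphi)$, where
\[
W(f,\varphi)(x,\xi)=(2\pi)^{-d}\int e^{-iy\xi}f(x+y/2)\overline{\varphi(x-y/2)}\,dy .
\]
If $c\in S^{(2)}_{0,0}$, then $c^\w$ acts continuously on $\cS(\rd)$ and $\cS'(\rd)$, with formal adjoint $\overline{c}^{\,\w}$. The rank one operator $f\mapsto\la f,g_w\ra g_z$ has symbol $(2\pi)^dW(g_z,g_w)$. A change of variables gives
\begin{equation}\label{wig}
W(g_z,g_w)(X)=\gamma(z,w)\,e^{iJ(z-w)\cdot X}\,\Phi\Big(X-\frac{z+w}{2}\Big),\qquad X\in\rdd,
\end{equation}
where $\gamma$ is continuous, $|\gamma|=1$, $J(x,\xi)=(\xi,-x)$, and $\Phi=W(g,g)$ is a Gaussian.

Finally, $M^{p,1}_s$ is the Banach space of those $f\in\cS'(\rd)$ for which
\[
\|f\|_{M^{p,1}_s}=\int\la\xi\ra^s\|Vf(\cdot,\xi)\|_{L^p}\,d\xi<\infty .
\]
We use its basic properties \cite{book,wang}. Any nonzero Schwartz window in place of $g$ gives an equivalent norm, $\cS(\rd)$ is dense if $p<\infty$, and for $s\geq0$ the inclusions $\cS\subset M^{1,1}_s\subset M^{p,1}_s\subset M^{\infty,1}_s\subset C\cap L^\infty$ are continuous.

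\section{Two preliminary bounds}
The derivatives of $q(t,\cdot)$ of order $\geq2$ are bounded uniformly in $t$. Therefore $\partial_{z_j}q(t,0)=q(t,e_j)-q(t,0)+O(1)$, and pointwise continuity in $t$ gives
\begin{equation}\label{growth}
|q(t,z)|\leq C\la z\ra^2,\qquad |\nabla q(t,z)|\leq C\la z\ra,
\end{equation}
where $\nabla=\nabla_z$. In particular $q$ is jointly continuous.\footnote{If {\bf (iv)} is assumed in $\cS'$, test the Taylor expansion at $0$ against $e^{-|z|^2}$ and $z_je^{-|z|^2}$ to get \eqref{growth}. Then $q$ is continuous, as the locally uniform limit of its mollifications in $z$.} Set
\[
\rho(t,z)=1+|\nabla q(t,z)|.
\]

\begin{lemma}\label{grad}
For every $r>0$ there is $\lambda>0$ such that $r\rho\leq a+\lambda$ on $[0,T]\times\rdd$.
\end{lemma}
\begin{proof}
Choose a unit vector $\nu$ with $\nu\cdot\nabla a(t,z)=|\nabla a(t,z)|$. By {\bf (i)} and {\bf (ii)},
\[
-C_0\leq a(t,z-r\nu)\leq a(t,z)-r|\nabla a(t,z)|+Cr^2 .
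\]
Take $\lambda=C_0+Cr^2+r(1+\sup|\nabla b|)$, which is finite by {\bf (iii)}.
\end{proof}

We now freeze the symbol at the centre of the incoming or of the outgoing wave packet. The two errors are
\begin{align*}
K_1(t,z,w)&=\la (q^\w(t)-q(t,w))g_w,g_z\ra,\\
K_2(t,z,w)&=\la (q^\w(t)-q(t,z))g_w,g_z\ra.
\end{align*}
The first will serve for existence and the second for uniqueness. We write $K_jU(t,z)=\int K_j(t,z,w)U(t,w)\,dw$.

\begin{lemma}\label{kernel}
The kernels $K_1,K_2$ are continuous, and for every $N\geq0$
\begin{equation}\label{Kbound}
|K_j(t,z,w)|\leq C_N\,\rho(t,z)\la z-w\ra^{-N}.
\end{equation}
Moreover, for rapidly decreasing $U$ and for $f\in L^\infty(\rd)$,
\begin{equation}\label{inter}
q^\w V^*U=V^*(q+K_1)U,\qquad Vq^\w f=(q+K_2)Vf.
\end{equation}
\end{lemma}
\begin{proof}
We omit $t$. Put $m=(z+w)/2$, $\zeta_1=w$ and $\zeta_2=z$. By \eqref{wig}, up to a continuous factor of modulus one, $K_j(z,w)$ equals
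\[
\int e^{iJ(w-z)\cdot Y}\big(q(m+Y)-q(\zeta_j)\big)\Phi(Y)\,dY,
\]
which is continuous in $(t,z,w)$ by \eqref{growth} and dominated convergence. We have $|\nabla q(X)|\leq C\rho(z)\la X-z\ra$, and the higher derivatives of $q$ are bounded. Hence, using the mean value theorem when $\alpha=0$,
\[
\big|\partial_Y^\alpha\big(q(m+Y)-q(\zeta_j)\big)\big|\leq C_\alpha\,\rho(z)\la z-w\ra^2\la Y\ra^2\qquad\text{for all }\alpha.
\]
Integration by parts with $(1-\Delta_Y)^k$ gains the factor $\la z-w\ra^{-2k}$, and \eqref{Kbound} follows.

The inversion formula, applied to $(q^\w-q(w))g_w$ and to $(\overline{q}^{\,\w}-\overline{q(z)})g_z$, gives
\begin{align*}
q^\w g_w&=q(w)g_w+\int K_1(z,w)g_z\,dz,\\
\overline{q}^{\,\w}g_z&=\overline{q(z)}g_z+\int\overline{K_2(z,w)}g_w\,dw.
\end{align*}
To obtain \eqref{inter}, integrate the first identity against $U(w)$ and pair $f$ with the second.
\end{proof}

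By \eqref{conv}, \eqref{growth} and \eqref{Kbound}, the operator $q+K_1$ preserves rapid decrease. In particular, for $\varphi\in\cS(\rd)$ the map $t\mapsto q^\w(t)\varphi=V^*(q+K_1)V\varphi$ is continuous in $\cS(\rd)$, and the same is true with $\overline q$ in place of $q$. When $u$ and $f$ are continuous in $t$ with values in $L^\infty$, we understand $Lu=f$ in the weak sense:
\begin{equation}\label{weak}
\frac{d}{dt}\la u,\varphi\ra+\la u,\overline{q}^{\,\w}(t)\varphi\ra=\la f,\varphi\ra\qquad\text{for all }\varphi\in\cS(\rd).
\end{equation}
The last two terms are continuous in $t$, so the derivative may be taken in either the classical or the distributional sense.

\section{The linear flow: proof of Theorem \ref{thmB}}
Let $E(t,\tau,z)=\exp\big(-\int_\tau^tq(\theta,z)\,d\theta\big)$. For bounded continuous $U$, variation of constants at each fixed $z$ shows that the equation $\partial_tU+(q+K_j)U=0$ on $[\sigma,T]$ is equivalent to
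\begin{equation}\label{volterra}
U(t,z)=E(t,\sigma,z)U(\sigma,z)+\cT_jU(t,z),
\end{equation}
where
\[
\cT_jU(t,z)=-\int_\sigma^tE(t,\tau,z)\,K_jU(\tau,z)\,d\tau .
\]

\begin{lemma}\label{key}
For every $N\geq0$ there is $\lambda>0$, independent of $\sigma$ and of $w\in\rdd$, with the following property. If $U$ is continuous and $|U(t,z)|\leq e^{\lambda t}\la z-w\ra^{-N}$ on $[\sigma,T]\times\rdd$, then on the same set
\[
|\cT_jU(t,z)|\leq\tfrac12\,e^{\lambda t}\la z-w\ra^{-N},\qquad j=1,2.
\]
\end{lemma}
\begin{proof}
By \eqref{Kbound} and \eqref{conv}, $|K_jU(\tau,z)|\leq A_N\,\rho(\tau,z)e^{\lambda\tau}\la z-w\ra^{-N}$, with $A_N$ independent of $\lambda$. Use Lemma \ref{grad} to choose $\lambda$ with $2A_N\rho\leq a+\lambda$. Then
\begin{align*}
e^{-\lambda t}\la z-w\ra^{N}|\cT_jU(t,z)|
&\leq\frac12\int_\sigma^t\big(a(\tau,z)+\lambda\big)\,e^{-\int_\tau^t(a(\theta,z)+\lambda)\,d\theta}\,d\tau\\
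&=\frac12\Big(1-e^{-\int_\sigma^t(a(\theta,z)+\lambda)\,d\theta}\Big)\leq\frac12 .\qedhere
\end{align*}
\end{proof}

\noindent\emph{Uniqueness.}
We prove it in the larger class $C([\sigma,T];L^\infty)$. Suppose $Lu=0$ and $u(\sigma)=0$. Then $U=Vu$ is bounded and continuous. By \eqref{weak} with $\varphi=g_z$ and by \eqref{inter}, it solves $\partial_tU+(q+K_2)U=0$. Thus $U=\cT_2U$, and Lemma \ref{key} with $N=0$ gives $\sup e^{-\lambda t}|U|\leq\frac12\sup e^{-\lambda t}|U|$. Hence $u=0$.

\medskip
\noindent\emph{Existence.}
Regarding $\sigma$ and $w$ as parameters, set
\[
G_0(t,\sigma,z,w)=E(t,\sigma,z)\la g_w,g_z\ra,\qquad G=\sum_{n\geq0}\cT_1^{\,n}G_0 .
\]
We have $|G_0|\leq e^{C_0T}|Vg(z-w)|$. By Lemma \ref{key}, for every $N$ the $n$-th term is therefore at most $C_N2^{-n}\la z-w\ra^{-N}$ in modulus. Each term is continuous in $(t,\sigma,z,w)$, by dominated convergence. So $G$ is continuous, $G=G_0+\cT_1G$, and
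\begin{equation}\label{Gbound}
|G(t,\sigma,z,w)|\leq C_N\la z-w\ra^{-N},\qquad 0\leq\sigma\leq t\leq T,\quad N\geq0.
\end{equation}
For $f\in\cS(\rd)$ define
\begin{equation}\label{Sdef}
U(t,\sigma,z)=\int G(t,\sigma,z,w)Vf(w)\,dw,\qquad S(t,\sigma)f=V^*U(t,\sigma,\cdot).
\end{equation}
By \eqref{Gbound} and \eqref{conv}, $U$ is rapidly decreasing, so $S(t,\sigma)f$ is continuous in $(t,\sigma)$ with values in $\cS(\rd)$. Integrating $G=G_0+\cT_1G$ against $Vf(w)$ and using \eqref{inv}, we get $U=E\,Vf+\cT_1U$. By \eqref{volterra}, this means that $U=Vf$ at $t=\sigma$ and that $\partial_tU=-(q+K_1)U$. This derivative is rapidly decreasing too. Consequently $u=V^*U$ belongs to $C^1([\sigma,T];\cS(\rd))$, $u(\sigma)=f$, and $\partial_tu=-q^\w u$ by \eqref{inter}.

\medskip
\noindent\emph{The symbol.}
Formula \eqref{Sdef} writes $S(t,\sigma)$ as a superposition of the rank one operators $f\mapsto\la f,g_w\ra g_z$. Form the same superposition of their symbols:
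\[
P(t,\sigma,X)=(2\pi)^d\iint G(t,\sigma,z,w)\,W(g_z,g_w)(X)\,dz\,dw .
\]
By \eqref{wig} and \eqref{Gbound}, the derivative $\partial_X^\alpha$ of the integrand is bounded by
\[
C_{\alpha,N}\la z-w\ra^{|\alpha|-N}\Big\la X-\frac{z+w}2\Big\ra^{-2d-1}.
\]
For $N=|\alpha|+2d+1$ this has a finite integral in $(z,w)$, independent of $X$. Hence the functions $P(t,\sigma,\cdot)$ form a bounded subset of $S^0_{0,0}$, and $S(t,\sigma)=P(t,\sigma,\cdot)^\w$ by Fubini's theorem. By dominated convergence, $P$ is continuous in $(t,\sigma)$ for each $X$. Being bounded, it is then continuous in $\cS'(\rdd)$ as well. \qed

\begin{remark}
The boundedness of $\nabla b$ was used only in Lemma \ref{grad}. That lemma remains true if $b(t,\cdot)$ is bounded in $S^{(2)}_{0,0}$ and $|\nabla b|^2\leq C(1+C_0+a)$, because $r|\nabla a|$ and $r|\nabla b|$ are then each at most $a/2+C_r$. So both theorems hold under this weaker form of {\bf (iii)}, which admits the Ginzburg--Landau symbol $(\varepsilon+i)|\xi|^2$, $\varepsilon>0$.
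\end{remark}

\section{The semilinear problem: proof of Theorem \ref{thmA}}
In this section $\|\cdot\|$ is the norm of $M^{p,1}_s$. For $f\in\cS(\rd)$, \eqref{Gbound} and \eqref{Sdef} give
\[
|VS(t,\sigma)f|\leq C_N\,|Vg|*\la\cdot\ra^{-N}*|Vf| .
\]
Taking $N>2d+s$ and using Minkowski's inequality, we get $\|S(t,\sigma)f\|\leq A\|f\|$, with $A$ independent of $t$ and $\sigma$. By density, $S(t,\sigma)$ extends to $\cM$ with the same bound, and it is strongly continuous there as a function of $(t,\sigma)$. The identity
\[
\la S(t,\sigma)f,\varphi\ra=\la f,\varphi\ra-\int_\sigma^t\la S(\tau,\sigma)f,\overline{q}^{\,\w}(\tau)\varphi\ra\,d\tau,\qquad\varphi\in\cS(\rd),
\]
also extends to $f\in\cM$. Together with Fubini's theorem, it shows that for $u_0\in\cM$ and $H\in C([0,T_0];\cM)$ the function
\begin{equation}\label{duhamel}
v(t)=S(t,0)u_0+\int_0^tS(t,\sigma)H(\sigma)\,d\sigma
\end{equation}
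solves $Lv=H$, $v(0)=u_0$, in $C([0,T_0];\cM)$. It is the only such solution, by the uniqueness proved in Section 4 (with $T_0$ in place of $T$).

We turn to the nonlinearity. The short-time Fourier transform of a product $f_1f_2$ with window $g^2$ is $(2\pi)^{-d}\,Vf_1(x,\cdot)*Vf_2(x,\cdot)$. H\"older's and Minkowski's inequalities then give the well-known bound
\[
\|f_1f_2\|\leq C\|f_1\|_{M^{\infty,1}_s}\|f_2\| .
\]
Multiplication by $f_1\in M^{\infty,1}_s$ preserves $\cM$, since by the case $p=1$ it maps $\cS(\rd)$ into $M^{1,1}_s\subset\cM$. In particular $\cM$ is an algebra, and conjugation is an isometry of $\cM$ because $g$ is real. Telescoping each monomial in \eqref{nonlin}, we find for $\|u\|,\|v\|\leq r$
\begin{equation}\label{lip}
\|\cN(t,u)-\cN(t,v)\|\leq\Lambda(r)\|u-v\|,
\end{equation}
where
\[
\Lambda(r)=C\sup_t\|h(t)\|_{M^{\infty,1}_s}\sum_{j+k\geq1}(j+k)|c_{jk}|(Cr)^{j+k-1}<\infty .
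\]
Moreover $\cN:[0,T]\times\cM\to\cM$ is continuous and $\cN(t,0)=0$.

It follows that the solutions of \eqref{cauchy} in $C([0,T_0];\cM)$ are exactly the fixed points of the map $u\mapsto v$ given by \eqref{duhamel} with $H(\sigma)=\cN(\sigma,u(\sigma))$. Choose $T_0\in(0,T]$ with $T_0A\Lambda(2AR)\leq1/2$. If $\|u_0\|\leq R$, then by \eqref{lip} this map sends the closed ball of radius $2AR$ in $C([0,T_0];\cM)$ into itself, with Lipschitz constant at most $1/2$. It therefore has a fixed point. The fixed points $u,\tilde u$ with data $u_0,\tilde u_0$ satisfy
\[
\sup_t\|u(t)-\tilde u(t)\|\leq 2A\|u_0-\tilde u_0\|.
\]
Finally, any two solutions $u,\tilde u\in C([0,T_0];\cM)$ with the same datum are bounded by some $r$. Then $\|u(t)-\tilde u(t)\|\leq A\Lambda(r)\int_0^t\|u(\sigma)-\tilde u(\sigma)\|\,d\sigma$, and $u=\tilde u$ by Gronwall's lemma. \qed

\begin{remark}\label{blowup}
In general no single $T_0$ works for all data. Take $q=0$, $\cN(t,u)=u^2$ and $u_0(x)=\kappa e^{-|x|^2}$ with $\kappa>0$. A solution must satisfy $u(t,0)=\kappa/(1-\kappa t)$, so $T_0<1/\kappa$.
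\end{remark}

\end{document}
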